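\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Span}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Powers of 2 in isotropic Schubert calculus]
{Powers of 2 in the Schubert calculus of isotropic flag manifolds via
intersections in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that each Schubert structure constant of a symplectic or odd orthogonal
flag manifold is divisible by a power of 2 read from the positions of the sign
changes in its three indices. In characteristic 2, this power divides the
multiplicity of every point of the corresponding general intersection. For
maximal isotropic Grassmannians we find this multiplicity exactly, for all
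Schubert problems. We deduce which flag manifolds of these groups have only
transverse Schubert problems in characteristic 2.
\end{abstract}

\maketitle

\section*{Introduction}

This paper studies general intersections of Schubert varieties in isotropic flag
manifolds in characteristic 2, and uses them to prove congruences for the
structure constants in the cohomology of the complex flag manifolds.

Sottile~\cite{So99} derived the Pieri-type formulas of Hiller and Boe~\cite{HB}
from an explicit triple intersection. His argument excludes characteristic 2, a
case he left open. He later proved transversality in all characteristics for
Schubert divisors in Grassmannians, and conjectured it for all Schubert
problems~\cite{So03}. Belkale~\cite{Be} and Vakil~\cite{Va} proved this for
Grassmannians, and Hodges and Yin~\cite{HY} for all flag manifolds of type~A.

We settle the case of characteristic 2 for maximal isotropic Grassmannians. Every
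orthogonal Schubert problem is transverse, while the solutions of a symplectic
one all have the same explicit multiplicity. For arbitrary isotropic flag
manifolds we bound the multiplicity from below. If $\nu_t(w)$ counts the sign
changes among the first $t$ entries of a signed permutation $w$, then the
symplectic structure constants satisfy
$$
c^w_{u,v}\ \in\ 2^{\nu_t(u)+\nu_t(v)-\nu_t(w)}\,{\mathbb Z}
\qquad\mbox{for every } t.
$$
When $t$ is the rank, this follows from the known comparison of symplectic and
orthogonal constants (see~\cite{BS}). The bound has a uniform statement for all
groups with two root lengths. It shows that, among the flag manifolds of
$Sp_{2n}$ and $SO_{2n+1}$, the transversality conjecture holds in characteristic
2 only for projective space and the maximal orthogonal Grassmannian.

These results fall short of a positive rule for all the structure constants,
such as the one given in type A in~\cite{HY}. We also do not find the exact
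multiplicity on a general isotropic flag manifold.

Two ideas are borrowed. Purbhoo~\cite{Pu} showed that too many inversions in an
ideal of roots force a structure constant to vanish. We make the same count with
long roots only, and obtain divisibility. Our proof of transversality combines
the tangent space criterion of~\cite{Be,PS} with the argument of
Laumon~\cite{La} and Ginzburg~\cite{Gi} that the global nilpotent cone is
isotropic.
\smallskip

Section 1 contains the definitions and statements, and reduces the proofs to a
bound on tangent spaces and a transversality theorem. We prove the bound in
Section 2 and the transversality theorem in Section 3.

\section{Schubert problems on isotropic flag manifolds}

Let $G$ be a simple algebraic group over an algebraically closed field $k$, with
opposite Borel subgroups $B,B^-$, Weyl group $W$, and positive roots $\Phi^+$.
Let $P\supset B$ be a (reduced) parabolic subgroup. A minimal representative $w$
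of a coset in $W/W_P$ indexes the Schubert cell $\Omega_w:=B^-wP/P$, of
codimension $\ell(w)$. Write $\sigma_w$ for the class of its closure, and set
$\Inv(w):=\{\alpha\in\Phi^+\mid w\alpha<0\}$.

A {\em Schubert problem} on $G/P$ is a list $w_1,\ldots,w_s$ of such
representatives whose lengths sum to $\dim G/P$. Its {\em degree}
$c:=\int\sigma_{w_1}\cdots\sigma_{w_s}$ does not depend upon $k$~\cite{De}. We
consider only problems with $c>0$. The structure constant $c^w_{u,v}$ is the
degree of the problem $u,v,w_0w$ on $G/B$.

In any characteristic, general translates of subvarieties of $G/P$ meet
properly, and in characteristic zero general translates of smooth subvarieties
meet transversally~\cite{Kl}.

\begin{lemma}\label{lem:mult}
For general $g_i\in G$, the scheme $\bigcap g_i\overline{\Omega}_{w_i}$ consists
of $N$ points, all of the same multiplicity $\mu=c/N$. If $k$ has characteristic
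$p>0$, then $\mu$ is a power of $p$. If moreover every Zariski tangent space of
every intersection $\bigcap g_i\Omega_{w_i}$ has dimension at least $d$, then
$p^d$ divides $\mu$.
\end{lemma}

\begin{proof}
The incidence variety
$I:=\{(x,g_1,\ldots,g_s)\mid x\in\bigcap g_i\Omega_{w_i}\}$ is a fibre bundle
over $G/P$. It is smooth and irreducible, of dimension $\dim G^s$. A general
intersection of the closures is finite and lies in the cells, which are smooth.
It therefore has length $c$, and $K:=k(I)$ has degree $c$ over $K_0:=k(G^s)$.

Let $K_1$ be the separable closure of $K_0$ in $K$. Over a dense open subset of
$G^s$, the projection of $I$ is a finite flat purely inseparable map followed by
a finite \'etale map. Thus $N=[K_1:K_0]$ and $\mu=[K:K_1]$. The last hypothesis
implies that the module of differentials of $K$ over $K_0$ has dimension
$r\geq d$. Since $[K:K_0K^p]=p^r$ and $K_1\subset K_0K^p$, the number $p^r$
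divides $\mu$.
\end{proof}

Call $\mu$ the {\em multiplicity} of the problem, and call the problem {\em
transverse} if $\mu=1$.

If $P\subset P'$, a problem on $G/P'$ {\em lifts} to $G/P$ by appending the
longest of the minimal representatives of $W_{P'}/W_P$. The new class restricts
to the class of a point on each fibre of $G/P\to G/P'$. Hence lifting changes
neither $c$ nor $N$.
\smallskip

Now suppose $G$ has two root lengths, and let $p\in\{2,3\}$ be the ratio of
their squares. A set $S$ of long positive roots is an {\em ideal} if it contains
every long root of the form $\alpha+j\gamma$ with $\alpha\in S$,
$\gamma\in\Phi^+$, and $j\geq1$. For a Schubert problem on $G/B$, the {\em
excess} of $S$ is
$$
\sum_{i=1}^s\#\bigl(\Inv(w_i)\cap S\bigr)\ -\ \#S.
$$
Let $\delta\geq0$ be the largest excess of an ideal, and let $\Delta$ be the
excess of the set of all long positive roots. A group $G^\vee$ with the dual
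root system has the same Weyl group, so the same list is a Schubert problem for
$G^\vee$. Write $c^\vee$ and $\delta^\vee$ for its degree and largest excess.

\begin{thm}[Divisibility]\label{thm:div}
In characteristic $p$, a Schubert problem has the same number $N$ of distinct
solutions for $G$ and for $G^\vee$, and
$$
c\ =\ p^eN,\qquad c^\vee\ =\ p^{e-\Delta}N,\qquad\mbox{where}\quad
e\ \geq\ \max\{\delta,\ \delta^\vee+\Delta\}.
$$
In particular, $p^\delta$ divides $c$ and $p^{\delta-\Delta}$ divides $c^\vee$.
\end{thm}

Take $G=Sp_{2n}$ with $n\geq2$, so that $G^\vee=SO_{2n+1}$ and $p=2$. Points of
$G/B$ are flags $E_1\subset\cdots\subset E_n$ of subspaces isotropic for an
alternating form $\beta$. The simple roots are $\varepsilon_i-\varepsilon_{i+1}$
and $2\varepsilon_n$, and the ideals are the sets
$\{2\varepsilon_1,\ldots,2\varepsilon_t\}$. Put
$$
\nu_t(w)\ :=\ \#\{i\leq t\mid w(2\varepsilon_i)<0\}.
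$$
If $L$ is the Lagrangian subspace fixed by $B^-$, then
$\nu_t(w)=\dim E_t\cap L$ for flags in $\Omega_w$. We have
\begin{equation}\label{eq:ballot}
\delta\ =\ \max_{0\leq t\leq n}\Bigl(\sum_i\nu_t(w_i)-t\Bigr)
\qquad\mbox{and}\qquad
\Delta\ =\ \sum_i\nu_n(w_i)-n.
\end{equation}
As $\nu_t(w_0w)=t-\nu_t(w)$, we obtain

\begin{cor}\label{cor:const}
Let $c^w_{u,v}$ and $b^w_{u,v}$ be the Schubert structure constants of the flag
manifolds of $Sp_{2n}{\mathbb C}$ and $SO_{2n+1}{\mathbb C}$, and set
$d_t:=\nu_t(u)+\nu_t(v)-\nu_t(w)$. For every $0\leq t\leq n$,
$$
c^w_{u,v}\ \in\ 2^{d_t}\,{\mathbb Z}\qquad\mbox{and}\qquad
b^w_{u,v}\ \in\ 2^{d_t-d_n}\,{\mathbb Z}.
$$
\end{cor}

Equivalently, for each $t$ the classes $2^{-\nu_t(w)}\sigma_w$ span a ring over
${\mathbb Z}$. These rings form a chain from the symplectic cohomology ring
($t=0$) to the orthogonal one ($t=n$).

Schubert classes of a maximal isotropic Grassmannian are indexed by strict
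partitions $\lambda$, and $\nu_n$ is then the number $\rho(\lambda)$ of rows of
$\lambda$.

\begin{thm}[Maximal isotropic Grassmannians]\label{thm:max}
Let $k$ have characteristic $2$, and let $\lambda^1,\ldots,\lambda^s$ be a
Schubert problem on the maximal isotropic Grassmannians of $SO_{2n+1}$ and
$Sp_{2n}$.
\begin{enumerate}
\item The orthogonal problem is transverse.
\item The symplectic problem has the same number of distinct solutions, each of
multiplicity exactly $2^{\rho(\lambda^1)+\cdots+\rho(\lambda^s)-n}$.
\end{enumerate}
\end{thm}

\begin{ex}
For $n=4$, the Pieri-type formulas give
$$
P_{32}\cdot p_2\ =\ 2P_{421}+P_{43}\qquad\mbox{and}\qquad
Q_{32}\cdot q_2\ =\ 2Q_{421}+2Q_{43}.
$$
The partitions dual to $421$ and $43$ are $3$ and $21$. So in characteristic 2,
the coefficient of $Q_{421}$ counts two distinct points, while the coefficient of
$Q_{43}$ counts one double point.
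\end{ex}

\begin{thm}\label{thm:class}
Let $k$ have characteristic $2$, let $G$ be $Sp_{2n}$ or $SO_{2n+1}$ with
$n\geq2$, and let $P\neq G$. All Schubert problems on $G/P$ are transverse if
and only if either $G=Sp_{2n}$ and $P$ stabilizes a line, or $G=SO_{2n+1}$ and
$P$ stabilizes a maximal isotropic subspace, with $P$ maximal in each case.
\end{thm}

We deduce these results from Theorem~\ref{thm:max}~(1), which is proved in
Section~\ref{sec:trans}, and from the following lemma, which is proved in
Section~\ref{sec:tangent}.

\begin{lemma}\label{lem:tangent}
In characteristic $p$, every Zariski tangent space of an intersection
$\bigcap g_i\Omega_{w_i}\subset G/B$ has dimension at least $\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We may take both groups simply connected. In characteristic $p$ there is an
isogeny $G\to G^\vee$ that carries the root subgroup of $\alpha$ onto that of
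$\alpha^\vee$, with degree $1$ if $\alpha$ is long and by the Frobenius map if
$\alpha$ is short~\cite[\S3]{BT}. It induces a finite bijective morphism $f$ of
flag manifolds, which carries general translates of $\Omega_w$ onto general
translates of $\Omega_w^\vee$. Hence the two problems have the same $N$.

Let $m$ count the short positive roots, and $m(w)$ those in $\Inv(w)$. In root
coordinates, we see that $f$ has degree $p^m$ and that its restriction to
$\Omega_w$ has degree $p^{m-m(w)}$. As $f^*\sigma_w^\vee$ is a multiple of
$\sigma_w$, the projection formula gives $f^*\sigma_w^\vee=p^{m(w)}\sigma_w$.
Since $\sum\ell(w_i)=\#\Phi^+$, we have $m-\sum m(w_i)=\Delta$, and so
$c=p^\Delta c^\vee$.

Thus if $p^e$ is the multiplicity for $G$, then $p^{e-\Delta}$ is the
multiplicity for $G^\vee$. Lemmas~\ref{lem:mult} and~\ref{lem:tangent}, applied
to both groups, give $e\geq\delta$ and $e-\Delta\geq\delta^\vee$.
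\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}~(2)]
Lifting the problem to $G/B$ appends a permutation with no sign changes. So
$\Delta=\sum\rho(\lambda^i)-n$ by~(\ref{eq:ballot}). Part (1) says that
$e-\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Schubert problems on projective space have degree 1, and the maximal orthogonal
Grassmannian is covered by Theorem~\ref{thm:max}~(1). By lifting, it suffices to
find a problem that is not transverse on each remaining Grassmannian of isotropic
$t$-planes. The element appended in lifting such a problem to $G/B$ has its sign
changes in positions $t+1,\ldots,n$.

In the orthogonal case with $t<n$, take the problem consisting only of Schubert
divisors. Its degree is positive, as the divisor is ample. The index of this
divisor has no sign change, so $\Delta=-t$ in~(\ref{eq:ballot}). The orthogonal
multiplicity $2^{e-\Delta}$ is then at least $2^t$.

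In the symplectic case with $t\geq2$, let $\sigma$ be the Schubert class of
$t$-planes that meet a Lagrangian subspace. We claim that $\sigma^{t+1}\neq0$.
Let $L_1,\ldots,L_{t+1}$ be general Lagrangian subspaces. The triples
$v_i\in L_i$ with $v_1+v_2+v_3=0$ form a space of dimension $n\geq2$, on which
the quadratic form $\beta(v_1,v_2)$ has a nontrivial zero. This gives an
isotropic plane meeting $L_1,L_2$, and $L_3$. For $j=4,\ldots,t+1$ in turn,
adjoin a nonzero vector of $L_j$ orthogonal to the span obtained so far. This is
possible because that span has dimension less than $n$. The result lies in an
isotropic $t$-plane, which proves the claim.

Complete $\sigma^{t+1}$ to a Schubert problem with Schubert divisors. Its degree
is positive, and $\sum\nu_t(w_i)\geq t+1$. Hence $\delta\geq1$.
\end{proof}

\begin{ex}\label{ex:sharp}
The exponents $\delta$ and $\delta-\Delta$ in Theorem~\ref{thm:div} can be
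attained together, with arbitrary values. Let $n=2a+b+1\geq2$ and $G=Sp_{2n}$.
Put $x_i:=c_1((E_i/E_{i-1})^*)$, and let $h_{j,t}$ be the complete symmetric
polynomial $h_j(x_1,\ldots,x_t)$. This is the Schubert class of flags for which
$E_t$ meets the member of dimension $2n+1-t-j$ in the reference flag. Its index
has one sign change, in position $t$, if $j>n-t$, and has none otherwise.
Writing $r=n-t$, consider the product
$$
\prod_{t=0,2,\ldots,2a-2}h_{2r-2,\,t+1}\cdot(h_{r-1,\,t+2})^2
\ \cdot\ \prod_{t=2a}^{n-1}(h_{1,\,t+1})^{2r-1}.
$$
By~(\ref{eq:ballot}), it has $\delta=a$ and $\Delta=a-b$.

We compute its degree in order of increasing $t$. Once $E_1,\ldots,E_t$ are
fixed, $x_1,\ldots,x_t$ restrict to zero. With $x=x_{t+1}$ and $y=x_{t+2}$, we
then have $x^{2r}=h_{r-1}(x^2,y^2)=0$. The class $x^{2r-1}$ fixes $E_{t+1}$, and
$x^{2r-1}y^{2r-3}$ fixes both $E_{t+1}$ and $E_{t+2}$. Since
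$$
x^{2r-2}\,h_{r-1}(x,y)^2\ =\ 2\,x^{2r-1}y^{2r-3},
$$
the symplectic degree is $2^a$, and so the orthogonal degree is $2^b$. When
$a=b$, comparing the two degrees gives no divisibility at all, while
Theorem~\ref{thm:div} accounts for the whole of each.
\end{ex}

\section{Tangent spaces to intersections of Schubert cells}\label{sec:tangent}

Here we prove Lemma~\ref{lem:tangent}. The tangent space to $G/B$ at the base
point is the $B$-module ${\mathfrak g}/{\mathfrak b}$, with a basis of Chevalley
root vectors $X_{-\alpha}$ for $\alpha\in\Phi^+$. In characteristic $p$ it has
submodules that do not exist in characteristic zero.

\begin{lemma}\label{lem:stable}
Let $k$ have characteristic $p$, and let $S$ be an ideal of long roots. The span
$M$ of the vectors $X_{-\alpha}$ with $\alpha\notin S$ is a $B$-submodule of
${\mathfrak g}/{\mathfrak b}$.
\end{lemma}

\begin{proof}
The maximal torus preserves $M$, so it suffices to consider a root element
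$x_\gamma(z)$ with $\gamma\in\Phi^+$. This fixes $X_{-\gamma}$ modulo
${\mathfrak b}$. For $\alpha\neq\gamma$, let $r$ be the largest integer such
that $-\alpha-r\gamma$ is a root. Chevalley's formula~\cite[Ch.~4]{Ca} states
that
$$
x_\gamma(z)\cdot X_{-\alpha}\ =\
\sum_{j\geq0}\pm\binom{r+j}{j}z^j\,X_{-\alpha+j\gamma}.
$$
Suppose $\alpha\notin S$ and $\alpha-j\gamma\in S$. We must show that the
corresponding coefficient vanishes.

As $S$ is an ideal, $\alpha$ is short. So the $\gamma$-string through $-\alpha$
contains roots of both lengths. Its two ends have equal length, since the
reflection in $\gamma$ exchanges them. If $p=2$, its lengths are therefore long,
short, long, and $(r,j)=(1,1)$. If $p=3$, they are long, short, short, long, and
$(r,j)$ is $(1,2)$ or $(2,1)$. In each case the binomial coefficient equals $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Translate the given point to the base point. Then
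$g_i\Omega_{w_i}=b_iw_i^{-1}\Omega_{w_i}$ for some $b_i\in B$. The tangent space
of this cell is $b_iT_i$, where $T_i$ is spanned by the $X_{-\alpha}$ with
$\alpha\notin\Inv(w_i)$. The tangent space of the intersection is the kernel of
$$
\varphi\ \colon\ {\mathfrak g}/{\mathfrak b}\ \longrightarrow\
\bigoplus_i({\mathfrak g}/{\mathfrak b})/b_iT_i.
$$
The two sides have equal dimension, so the kernel and cokernel of $\varphi$ do
as well.

Let $S$ be an ideal of excess $\delta$, and let $M$ be as in
Lemma~\ref{lem:stable}. The cokernel of $\varphi$ maps onto the cokernel of
$$
({\mathfrak g}/{\mathfrak b})/M\ \longrightarrow\
\bigoplus_i({\mathfrak g}/{\mathfrak b})/(b_iT_i+M).
$$
The source has dimension $\#S$. Since $b_iT_i+M=b_i(T_i+M)$, the $i$th summand
of the target has dimension $\#(\Inv(w_i)\cap S)$. So this cokernel has
dimension at least $\delta$.
\end{proof}

\section{Transversality in the orthogonal Grassmannian}\label{sec:trans}

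We prove Theorem~\ref{thm:max}~(1) by turning a failure of transversality into
an isotropic subvariety of a cotangent bundle whose dimension is too large. We
begin with even orthogonal groups, in any characteristic.

Let $V$ have dimension $2m$ and carry a quadratic form $Q$ with nondegenerate
polar form $\beta$. In this section a subspace is {\em isotropic} if $Q$
vanishes on it. Sending $\eta$ to the form $\beta(\eta\,\cdot,\cdot)$ identifies
${\mathfrak{so}}(V)$ with the alternating forms on $V$. Thus
${\mathfrak{so}}(V)^*=\bigwedge^2V$.

Let $X_m$ be one of the two families of isotropic $m$-planes. Its cotangent
space at $H$ is $\bigwedge^2H\subset\bigwedge^2V$, on which the stabilizer of $H$
acts through $GL(H)$. Let ${\mathcal F}$ be the complete flag manifold of
$SO(V)$. The orbits on $X_m$ of the stabilizer of $F\in{\mathcal F}$ are the
Schubert cells $\Omega_w(F)$. So a vector $A\in\bigwedge^2H$ conormal to
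$\Omega_w(F)$ annihilates the Lie algebra of this stabilizer, and is a cotangent
vector to ${\mathcal F}$ at $F$.

A {\em relation} at $H\in\bigcap\Omega_{w_i}(F_i)$ is a list $(A_1,\ldots,A_s)$
with sum zero, where $A_i$ is conormal to $\Omega_{w_i}(F_i)$ at $H$. The cells
are transverse at $H$ exactly when every relation is zero. The {\em support} of a
list in $\bigwedge^2V$ is the smallest subspace $R$ such that $\bigwedge^2R$
contains the list. It is spanned by contractions with linear forms, so it is
defined over any field of definition of the list.

We will use the following fact about the tautological 1-form $\theta$ on the
cotangent bundle of a smooth variety $Y$.
\begin{equation}\label{eq:isotropic}
\begin{minipage}{0.84\textwidth}
If $\theta$ vanishes at the generic point of an irreducible subvariety
$Z\subset T^*Y$, as a differential form on $Z$, then $\dim Z\leq\dim Y$.
\end{minipage}
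\end{equation}
Indeed, $d\theta$ is nondegenerate in every characteristic, and it then vanishes
on the tangent space at a general point of $Z$.

A $k$-derivation $\partial$ of a field $K\supset k$ assigns to each $K$-point $y$
of a $k$-variety a tangent vector $\partial y$ at $y$.

\begin{lemma}\label{lem:theta}
Let $F_1,\ldots,F_s\in{\mathcal F}(K)$, and let $A_i\in\bigwedge^2V_K$ be a
cotangent vector at $F_i$. Suppose that $\sum A_i=0$ and that the support $R$ of
the $A_i$ is isotropic. Then $\sum\Span{A_i,\partial F_i}=0$ for every
$k$-derivation $\partial$ of $K$.
\end{lemma}

\begin{proof}
The group $SO(V)$ has finitely many orbits on pairs consisting of an isotropic
subspace and a flag. The $K$-point $(R,F_i)$ lies in one of them, so
$(\partial R,\partial F_i)$ is tangent to that orbit. The orbit maps are
separable, as the intersection of a parabolic subgroup with a Borel subgroup is
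smooth. Hence there is $\eta_i\in{\mathfrak{so}}(V)_K$ which induces both
$\partial R$ and $\partial F_i$.

The difference $\eta_i-\eta_1$ preserves the isotropic subspace $R$, so it pairs
to zero with $\bigwedge^2R$. Therefore
$$
\sum\Span{A_i,\partial F_i}\ =\ \sum\Span{A_i,\eta_i}\ =\
\Bigl\langle\sum A_i,\ \eta_1\Bigr\rangle\ =\ 0.\qedhere
$$
\end{proof}

Fix $H\in X_m$ and a basis $e_1,\ldots,e_m$ of $H$. Up to the action of $GL(H)$,
the conormal spaces of Schubert cells through $H$ are the spaces
$$
N_D\ :=\ \Span{e_a\wedge e_b\mid(a,b)\in D},
$$
where $D$ runs over all order ideals in the componentwise order on pairs $a<b$
(see~\cite{PS}). Write $\sigma_D$ for the corresponding Schubert class.

\begin{lemma}\label{lem:even}
General $GL(H)$-translates of $N_{D_1},\ldots,N_{D_s}$ are linearly independent
if and only if $\sigma_{D_1}\cdots\sigma_{D_s}\neq0$. In particular, their
independence does not depend upon the characteristic of $k$.
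\end{lemma}

\begin{proof}
Let $I\subset X_m\times{\mathcal F}^s$ be the irreducible incidence variety of
the Schubert cells. General translates of the $N_{D_i}$ are the conormal spaces
at a general point of $I$. The product of the classes is nonzero exactly when
$I\to{\mathcal F}^s$ is dominant. If the conormal spaces are independent, this
map is smooth at that point, and hence dominant.

Conversely, suppose the map is dominant and the conormal spaces are dependent.
Over a dense open subset of $I$, the relations form a vector bundle of positive
rank. Let $Z$ be the closure of its image in $T^*{\mathcal F}^s$. It contains a
line in a general cotangent space, so $\dim Z>\dim{\mathcal F}^s$. The support of
a relation at $H$ lies in $H$, and is thus isotropic. Lemma~\ref{lem:theta}, with
$K=k(Z)$, shows that $\theta$ vanishes on $Z$. This
contradicts~(\ref{eq:isotropic}).
\end{proof}

Now take $m=n+1$ and fix $v\in V$ with $Q(v)=1$. The stabilizer of $v$ in $SO(V)$
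is $G=SO_{2n+1}$, the special orthogonal group of $v^\perp$, and
${\mathfrak g}^*=\bigwedge^2(V/kv)$. The map $H\mapsto H\cap v^\perp$ identifies
$X_{n+1}$ with the maximal isotropic Grassmannian $G/P$.

Including a Borel subgroup of $G$ in one of $SO(V)$ gives an equivariant map
from the complete flag manifold ${\mathcal F}'$ of $G$ to ${\mathcal F}$. Each of
the two Borel subgroups has $2^n$ orbits on $X_{n+1}$, so they have the same
orbits. However, general points of ${\mathcal F}'$ are special in
${\mathcal F}$, and Lemma~\ref{lem:even} does not apply to them directly.

\begin{lemma}\label{lem:inner}
Fix a Schubert problem on $G/P$. At a general point $(H,F_1,\ldots,F_s)$ of its
incidence variety $I\subset G/P\times({\mathcal F}')^s$, no nonzero relation has
its support in $U:=H\cap v^\perp$.
\end{lemma}

\begin{proof}
We may take $H$ to be the base point. The conormal spaces are then $q_iN_i$,
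where $q_i\in P$ is general and $N_i\subset\bigwedge^2H$ is the conormal space of
$w_i^{-1}\Omega_{w_i}$. The space $N_i$ is spanned by the weight vectors indexed
by $\Inv(w_i)$, and is stable under a Borel subgroup of the Levi factor $GL(U)$.
Thus $N_i\cap\bigwedge^2U=N_{D_i}$ for an order ideal $D_i$ which does not depend
upon $k$.

The group $P$ preserves $U$ and maps onto $GL(U)$. So the spaces
$q_iN_i\cap\bigwedge^2U$ are general $GL(U)$-translates of the $N_{D_i}$, and we
must show that they are independent. In characteristic zero, the larger spaces
$q_iN_i$ are independent by Kleiman's theorem, as the problem has positive
degree. Lemma~\ref{lem:even}, with $m=n$, then gives the assertion in every
characteristic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}~(1)]
Suppose the problem is not transverse. Then the relations form a vector bundle of
positive rank over a dense open subset of $I$, on which we may assume that the
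conclusion of Lemma~\ref{lem:inner} holds. Send each $A_i$ to its image
$\overline{A}_i\in{\mathfrak g}^*=\bigwedge^2(V/kv)$, a cotangent vector to
${\mathcal F}'$. This map is injective on $\bigwedge^2H$, because $v\notin H$.
So the closure $Z\subset T^*({\mathcal F}')^s$ of the image of the bundle has
$\dim Z>\dim({\mathcal F}')^s$.

Put $K=k(Z)$. Over an algebraic closure of $K$, the generic point
$(F_i,\overline{A}_i)$ of $Z$ comes from a nonzero relation $(A_i)$. Its support
$R$ is isotropic, and $R\not\subset v^\perp$ by Lemma~\ref{lem:inner}. We claim
that the $A_i$ are defined over a separable extension of $K$.

The image of $R$ in $V/kv$ is the support of the $\overline{A}_i$. Hence its
preimage $R\oplus\Span{v}$ is defined over $K$. On this preimage,
$$
Q(r+zv)\ =\ z\,\bigl(\beta(r,v)+z\bigr).
$$
The two linear factors are independent, as $R\not\subset v^\perp$. Their common
kernel is the radical of the polar form, which is defined over $K$. On the
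quotient by this radical, $Q$ is a binary form with nondegenerate polar form, and
so it splits over a separable extension $K'$ of degree at most 2. Thus $R$, the
kernel of one factor, is defined over $K'$. As $R$ maps isomorphically onto its
image in $V/kv$, the $A_i\in\bigwedge^2R$ are also defined over $K'$. This proves
the claim.

Every $k$-derivation $\partial$ of $K$ extends to $K'$. Apply
Lemma~\ref{lem:theta} over $K'$ to the $A_i$ and the images of the $F_i$ in
${\mathcal F}$. Since $\overline{A}_i$ is the pullback of $A_i$ to
${\mathcal F}'$, we obtain $\sum\Span{\overline{A}_i,\partial F_i}=0$. So $\theta$
vanishes on $Z$, contrary to~(\ref{eq:isotropic}).
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The number $\delta$ also limits real solutions, in the manner of the
examples in~\cite{So00}. Take three real flags for $Sp_{2n}$ whose Lagrangian
subspaces $L_i$ are pairwise complementary. Let $\tau$ be the signature of the
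nondegenerate form $\beta(v_1,v_2)$ on the $n$-dimensional space of triples
$v_i\in L_i$ with sum zero. For a real solution $E_\bullet$, this form vanishes
on the kernel of $\bigoplus(E_t\cap L_i)\to E_t$, which has dimension at least
$\sum\nu_t(w_i)-t$. Hence there are no real solutions if $|\tau|>n-2\delta$.

\item Theorem~\ref{thm:max} and Example~\ref{ex:sharp} give cases of equality in
the bound of Theorem~\ref{thm:div}. We do not have a formula for $e$ in general.
The number $N$ may itself be even, as it often is for the Pieri-type
intersections of~\cite{So99}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Be} P.~Belkale, {\em Geometric proofs of Horn and saturation
conjectures}, J. Algebraic Geom. {\bf 15} (2006), 133--173.

\bibitem{BS} N.~Bergeron and F.~Sottile, {\em A Pieri-type formula for isotropic
flag manifolds}, Trans. Amer. Math. Soc. {\bf 354} (2002), 2659--2705.

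\bibitem{BT} A.~Borel and J.~Tits, {\em Homomorphismes ``abstraits'' de groupes
alg\'ebriques simples}, Ann. of Math. {\bf 97} (1973), 499--571.

\bibitem{Ca} R.~Carter, {\em Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{De} M.~Demazure, {\em D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. {\bf 7} (1974), 53--88.

\bibitem{Gi} V.~Ginzburg, {\em The global nilpotent variety is Lagrangian}, Duke
Math. J. {\bf 109} (2001), 511--519.

\bibitem{HB} H.~Hiller and B.~Boe, {\em Pieri formula for $SO_{2n+1}/U_n$ and
$Sp_n/U_n$}, Adv. Math. {\bf 62} (1986), 49--67.

\bibitem{HY} R.~Hodges and H.~Yin, {\em The weight of three flags},
arXiv:2612.45309.

\bibitem{Kl} S.~Kleiman, {\em The transversality of a general translate},
Compositio Math. {\bf 28} (1974), 287--297.

\bibitem{La} G.~Laumon, {\em Un analogue global du c\^one nilpotent}, Duke Math.
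J. {\bf 57} (1988), 647--671.

\bibitem{Pu} K.~Purbhoo, {\em Vanishing and nonvanishing criteria in Schubert
calculus}, Int. Math. Res. Not. (2006), Art. ID 24590.

\bibitem{PS} K.~Purbhoo and F.~Sottile, {\em The recursive nature of cominuscule
Schubert calculus}, Adv. Math. {\bf 217} (2008), 1962--2004.

\bibitem{So99} F.~Sottile, {\em Pieri-type formulas for maximal isotropic
Grassmannians via triple intersections}, Colloq. Math. {\bf 82} (1999), 49--63.

\bibitem{So00} F.~Sottile, {\em Some real and unreal enumerative geometry for
flag manifolds}, Michigan Math. J. {\bf 48} (2000), 573--592.

\bibitem{So03} F.~Sottile, {\em Elementary transversality in the Schubert
calculus in any characteristic}, Michigan Math. J. {\bf 51} (2003), 651--666.

\bibitem{Va} R.~Vakil, {\em Schubert induction}, Ann. of Math. {\bf 164} (2006),
489--512.

\end{thebibliography}

\end{document}
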